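# A Half-Lorentzian Optical Pulse for Excitation of Single Atoms in Free Space at the Photon Number Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe an optical pulse that inverts a two-level atom with asymptotically fewer photons than a rising exponential, and prove that it is asymptotically optimal. Its envelope is a rising half Lorentzian with an exponential tail. For a mean photon number $N$ and a spatial overlap $\Lambda$ with $\Lambda N>1$, a laser pulse of this shape fails to excite the atom with probability at most $\pi^2/[16(\Lambda N-1)]$. Every classical field fails with probability at least $\pi^2/[16(\Lambda N+3)]$. A photon number state with the same envelope lowers the error to $(1-\Lambda)\pi^2/(16\Lambda N)$ at leading order, and we show that no quantum state of light improves this coefficient.

## I. Introduction

The absorption of light by a single atom is an elementary step in a quantum network [1]. Without a cavity, its efficiency depends on how well the light matches the atomic transition in space and in time. A natural figure of merit is the smallest error $\epsilon$, the probability of leaving the atom in its ground state, that can be reached with $N$ photons on average.

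The spatial matching is described by one number, the overlap $0<\Lambda\le1$ of the beam with the dipole emission pattern. It can be made large with parabolic mirrors or strongly focusing lenses [2, 3]. An atom in free space then behaves like an atom coupled to two one-dimensional channels, the beam and a loss channel [4].

For a single photon, the best temporal shape is a rising exponential with a sharp cutoff, which gives $\epsilon=1-\Lambda$ [5–7]. Dao *et al.* [8] prepared laser pulses of this shape with a transistor circuit and a modulator, aiming at a high excitation probability with few photons. The benefit of a rising envelope was later observed with laser pulses [9] and heralded photons [10]. However, an error below $1-\Lambda$ requires more than one photon. The atom then saturates, and the time-reversal argument for the exponential no longer applies.

The closest earlier work in this regime is by Rag and Gea-Banacloche [7], who treat the decay to first order. For laser pulses with large $N$ they find $\epsilon\simeq C/(\Lambda N)$, with $C=1.479$, $0.925$, $0.916$ and $0.6408$ for decaying exponential, square, Gaussian and rising exponential envelopes. They also treat number states, for which see further Refs. [11, 12]. Errors of order $1/N$ are familiar from quantum gates, including the value $\pi^2/(16N)$ for inversion by a single coherent mode without decay [13]. Nonclassical light can reduce such errors [14, 15]. Bounds from conservation laws [16] do not settle the present problem, since one photon suffices for perfect excitation at $\Lambda=1$.

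In this paper we give an explicit envelope with $C=\pi^2/16=0.6169$, together with matching lower bounds. The first holds for all classical light at any photon number. The second covers all quantum states of the beam, with any number of temporal modes. To our knowledge, no asymptotically tight bound of this generality was known.

## II. Implementation

We measure time in units of the atomic lifetime $1/\Gamma$ and use the standard Markov model of a two-level atom with $\sigma=|g\rangle\langle e|$ [17, 18]:

$$
dU=\Big[\sqrt\Lambda\,(\sigma^\dagger dA-\sigma\,dA^\dagger)+\sqrt{1-\Lambda}\,(\sigma^\dagger dB-\sigma\,dB^\dagger)-\tfrac12\sigma^\dagger\sigma\,dt\Big]U. \tag{1}
$$

The beam $dA=a(t)\,dt$ has photon flux $\phi(t)=\langle a^\dagger(t)a(t)\rangle$ with $\int\phi\,dt\le N$. The loss channel $B$ starts in vacuum and the atom in $|g\rangle$. The error $\epsilon$ is the expectation of $Q=|g\rangle\langle g|$ at a chosen time, which we call $t=0$. We write $n=\Lambda N$.

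For a laser pulse of complex amplitude $\alpha(t)$, put $u=\sqrt\Lambda\,\alpha$. The population $p=\langle\sigma^\dagger\sigma\rangle$ and the coherence $c=\langle\sigma\rangle$ obey

$$
\dot p=-p+2\,\mathrm{Re}(u^*c),\qquad \dot c=-\tfrac12c+u(1-2p),\qquad \int|u|^2dt\le n. \tag{2}
$$

Detuning and chirp are included in the phase of $u$. The proposed envelope has one parameter $\kappa>0$:

$$
u(t)=\frac{\kappa+w}{1+w^2},\qquad w(t)=2\kappa\,(e^{-t/2}-1),\qquad t\le0, \tag{3}
$$

and vanishes for $t>0$. It grows as $e^{t/2}$ in the distant past. For large $\kappa$, its main part is the half Lorentzian $\kappa/(1+\kappa^2t^2)$.

Let $\epsilon_{\rm cl}$ be the infimum of the error over classical light, that is, over mixtures of coherent states. Our first result is

$$
\frac{\pi^2}{16(n+3)}\le\epsilon_{\rm cl}\le\frac{\pi^2}{16(n-1)}. \tag{4}
$$

The lower bound holds for all $n$. The upper bound holds for all $n>1$ and is met by the pulse (3).

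Let $\epsilon_{\rm q}$ be the infimum over all states of the beam. Our second result is

$$
\frac{(1-\Lambda)\pi^2}{16n}\big(1-7n^{-1/6}\big)\le\epsilon_{\rm q}\le\frac{(1-\Lambda)\pi^2}{16n}+O\!\Big(\frac{\ln n}{n^2}\Big). \tag{5}
$$

The remainder refers to $n\to\infty$ and is uniform in $\Lambda$. The upper bound is met by a number state with the envelope (3).

Both results use a standard identity of photon counting theory [19]. Consider a vacuum channel into which the atom decays at rate $\gamma$. Let $K(t)$ be the propagator from $t$ to $0$ with no emission into this channel, and let $\Psi_t$ be the joint state of the atom and all fields. Sorting the emission records in $[s,0]$ by their last photon gives

$$
\epsilon=\|QK(s)\Psi_s\|^2+\gamma\int_s^0\|QK(t)\,\sigma\Psi_t\|^2dt. \tag{6}
$$

We now prove the four inequalities in turn, and then outline a circuit for the envelope.

### A. Optical pulse

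The shape is suggested by the first-order formula of Ref. [7], $\epsilon\simeq\int\sin^4\!\beta\,dt$ with $\dot\beta=u$. At fixed $\int u^2dt$, the Cauchy–Schwarz inequality favors $u\propto\sin^2\beta$, which is a Lorentzian in time. The following argument does not rely on this approximation.

A coherent input is equivalent to a classical drive with all fields in vacuum [19], so Eq. (6) applies with $\gamma=1$. Between emissions, the atomic amplitudes obey $\dot\psi_e=u\psi_g-\psi_e/2$ and $\dot\psi_g=-u\psi_e$. The angle defined by $\tan\vartheta=\psi_e/\psi_g$ therefore satisfies

$$
\dot\vartheta=u-\tfrac12\sin\vartheta\cos\vartheta. \tag{7}
$$

For the pulse (3) we have $\dot w=-(\kappa+w/2)$. Substitution shows that $\beta(t)=\operatorname{arccot}w(t)$ solves Eq. (7), rising from $0$ to $\beta(0)=\pi/2$.

Suppose that the pulse is switched on at time $s$. Each quantum trajectory starts at $\vartheta=0$ and returns there at every emission. Since $u>0$ and solutions of Eq. (7) cannot cross, $0\le\vartheta\le\beta$ on every trajectory. Hence $p(t)\le\sin^2\beta(t)$.

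The contraction $K(t)$ maps $\cos\beta\,|g\rangle+\sin\beta\,|e\rangle$ to a multiple of $|e\rangle$. The part of $|g\rangle$ orthogonal to this vector has norm $\sin\beta$, so $\|QK(t)|g\rangle\|\le\sin\beta(t)$. Equation (6) now gives

$$
\epsilon\le\sin^2\beta(s)+\int_0^\infty\frac{dw}{(1+w^2)^2(\kappa+w/2)}\le\frac1{1+w(s)^2}+\frac{\pi}{4\kappa}. \tag{8}
$$

The first term vanishes for the full pulse, $s\to-\infty$.

The photon number is fixed by

$$
n=\int_0^\infty\frac{(\kappa+w)^2}{\kappa+w/2}\,\frac{dw}{(1+w^2)^2}.
$$

The first fraction lies between $\kappa$ and $\kappa+2w$, so

$$
\pi\kappa/4\le n\le\pi\kappa/4+1. \tag{9}
$$

By continuity, every $n>1$ is obtained for some $\kappa$. Equations (8) and (9) prove the upper bound in Eq. (4).

### B. Limit for laser light

Let $u$ now be any complex envelope. We describe the Bloch vector by its length $r$ and its polar angle $\theta\in[0,\pi]$, with $1-2p=r\cos\theta$ and $2|c|=r\sin\theta$. Equation (2) implies

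$$
\dot r=\cos\theta-\tfrac r2(1+\cos^2\theta),\qquad 
r\dot\theta\le2r|u|-\sin\theta\,\big(1-\tfrac r2\cos\theta\big). \tag{10}
$$

The determinant of the density matrix, $D=p(1-p)-|c|^2=(1-r^2)/4$, obeys $\dot D=p^2-D$. Thus

$$
D(0)=\int_{-\infty}^0e^{t}p^2dt. \tag{11}
$$

We measure the progress of the inversion by $M=r(\theta-\sin\theta)/4$. From Eq. (10),

$$
4\dot M+2M\le2|u|\,r(1-\cos\theta)+\big(1-\tfrac r2\cos\theta\big)(\theta\cos\theta-\sin\theta).
$$

The last product is nonpositive on $[0,\pi]$, and $r(1-\cos\theta)\le2p$. Therefore $\dot M+M/2\le|u|p$.

The coordinate singularities do not affect this inequality. The function $M$ is Lipschitz on the Bloch ball, so $M(t)$ is absolutely continuous. At almost all times with $r=0$ we have $M=\dot M=0$, and at almost all other times with $\sin\theta=0$ we have $\dot\theta=0$.

Integration, the Cauchy–Schwarz inequality and Eq. (11) give

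$$
M(0)\le\int_{-\infty}^0e^{t/2}|u|\,p\,dt\le\sqrt{nD(0)}. \tag{12}
$$

The lower bound in Eq. (4) is trivial if $\epsilon\ge1/2$. Otherwise $\theta>\pi/2$ at $t=0$, and $Z=1-2\epsilon=-r\cos\theta$ is positive. On $[\pi/2,\pi]$ the function $\theta+\sin\theta+\pi\cos\theta$ decreases to zero, so $4M\ge\pi Z-2r\sin\theta$. With Eq. (12) and the Cauchy–Schwarz inequality,

$$
\pi Z\le2\sqrt n\sqrt{1-r^2}+2r\sin\theta\le2\sqrt{n+1}\,\sqrt{1-Z^2}.
$$

We square this and use $1-Z^2=4\epsilon(1-\epsilon)$ and $Z^2\ge(1-3\epsilon)(1-\epsilon)$ to obtain

$$
\epsilon\ge\frac{\pi^2}{16(n+1)+3\pi^2}\ge\frac{\pi^2}{16(n+3)}. \tag{13}
$$

The right side is convex and decreasing in $n$, so the bound extends to mixtures. This completes Eq. (4). For any target error, the pulse (3) thus needs at most $4/\Lambda$ photons more than the best classical field.

A resonant exponential is in fact never exactly optimal, even for small $n$. To see this, we use the adjoint method of optimal control (see Ref. [20] for dissipative two-level systems). For real $u$, a variation of the envelope changes $p(0)$ by $\int L\,\delta u\,dt$, where $L=2\lambda c+\mu(1-2p)$ and

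$$
\dot\lambda=\lambda+2u\mu,\qquad\dot\mu=\tfrac12\mu-2u\lambda,\qquad\lambda(0)=1,\quad\mu(0)=0.
$$

Differentiation gives $\dot L=L/2+2\mu p$. An optimum at fixed $n$ requires $L=\ell u$ with a constant $\ell$. For $u=u_0e^{bt}$ with $u_0>0$, this means $\ell(b-\frac12)u=2\mu p$. Setting $t=0$ shows that $\ell(b-\frac12)=0$, so $\mu p$ vanishes throughout the pulse. This contradicts $p(0)>0$ and $\dot\mu(0)=-2u_0$.

### C. Photon number states

We now place exactly $N$ photons in the normalized mode $u/\sqrt n$ of Eq. (3). Rounding a noninteger $N$ down changes the upper bound in Eq. (5) only by $O(n^{-2})$.

For the laser pulse, iteration of Eq. (2) gives

$$
1-\epsilon_{\rm laser}=\sum_{k\ge1}c_k,\qquad c_k=(-1)^{k-1}2^{2k-1}I_k,
$$

$$
I_k=\int_{t_1<\dots<t_{2k}<0}e^{-d}\prod_{j=1}^{2k}u(t_j)\,dt_j.
$$

The damping exponent $d$ accumulates at the alternating rates $1/2$ and $1$, so $0\le d\le|t_1|$.

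If the mean photon number in the same mode is changed from $N$ to $z$, each $c_k$ is multiplied by $(z/N)^k$. The result does not depend on the phase of the coherent state, and is therefore the Poisson average of the results for number states $|m\rangle$. The Poisson average of $m(m-1)\cdots(m-k+1)$ is $z^k$. Comparing power series yields the exact expression

$$
1-\epsilon_N=\sum_{k\ge1}c_k\prod_{j=0}^{k-1}\Big(1-\frac jN\Big). \tag{14}
$$

To estimate $c_k$, put

$$
\Delta=\int_0^\infty\frac{\min(1,w/\kappa)}{1+w^2}\,dw=O\!\Big(\frac{\ln n}{n}\Big),
$$

where we used Eq. (9). Along the pulse, $u\,|dt|=[1+w/(2\kappa+w)]\,|dw|/(1+w^2)$ and $|t|\le w/\kappa$. The area $S=\int u\,dt$ thus satisfies $\pi/2\le S\le\pi/2+\Delta\le\pi$, and $\int u\min(1,|t|)\,dt\le2\Delta$.

Without damping, $I_k$ would equal $S^{2k}/(2k)!$. Since $1-e^{-d}\le\sum_j\min(1,|t_j|)$, we find

$$
\Big|I_k-\frac{(\pi/2)^{2k}}{(2k)!}\Big|\le\frac{3\Delta\,\pi^{2k-1}}{(2k-1)!}.
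$$

These errors can be summed term by term, giving

$$
\sum_kk(k-1)c_k=\frac{d^2}{dz^2}\,\frac{1-\cos\pi\sqrt z}{2}\bigg|_{z=1}+O(\Delta)=-\frac{\pi^2}8+O(\Delta).
$$

The product in Eq. (14) lies between $1-q_k$ and $1-q_k+q_k^2/2$, where $q_k=k(k-1)/(2N)$. For $k\le N$ this follows from the Bonferroni inequalities. For $k>N$ it holds because the product is zero and $q_k\ge1$. The sum $\sum_kk^4|c_k|$ is bounded uniformly in $\kappa$, so

$$
\epsilon_N=\epsilon_{\rm laser}-\frac{\pi^2}{16N}+O\!\Big(\frac{\ln n}{nN}\Big). \tag{15}
$$

Together with Sec. II A and $N=n/\Lambda\ge n$, this proves the upper bound in Eq. (5).

The shift by $\pi^2/(16N)$ also appears in the large-$N$ expansion of Ref. [7]. For the rising exponential it leads to an error of $(0.6408-0.6169\Lambda)/n$, compared with $0.6169(1-\Lambda)/n$ here. The new envelope thus lowers the leading error by 39% at $\Lambda=0.94$, and by a factor of 4.9 at $\Lambda=0.99$.

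### D. Limit for arbitrary light

For a general input, the atom can be entangled with the part of the pulse that has not yet arrived, and Eq. (2) no longer holds. We therefore compare the true evolution with one driven by a commuting field. The comparison is accurate over short times, and we need only a final window $-\delta\le t\le0$ with $\delta\le1$.

We may assume $\Lambda<1$, and that the input is pure after adding a reference system. We write $\tau=|t|$ and apply Eq. (6) to the loss channel, with $\gamma=1-\Lambda$. With $j(t)=\|QK(t)\sigma\Psi_t\|$, it gives

$$
\|QK(t)\Psi_t\|\le\sqrt\epsilon,\qquad\int_{-\delta}^0j^2dt\le\frac{\epsilon}{1-\Lambda}. \tag{16}
$$

*Commuting field.* As in the theory of heterodyne detection [21], we introduce an auxiliary vacuum field $C$ and put $dY=dA+dC^\dagger$. All increments $dY$ and $dY^\dagger$ commute. Their Itô rules are $dY\,dY^\dagger=dt$ and $dY^2=0$. Let $W(t)$ and $V(t)$ be the unitary propagators from $t$ to $0$ with the generators

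$$
\begin{aligned}
W:&\quad\sqrt\Lambda\,(\sigma^\dagger dA-\sigma\,dA^\dagger)-\tfrac\Lambda2\sigma^\dagger\sigma\,dt,\\
V:&\quad\sqrt\Lambda\,(\sigma^\dagger dY-\sigma\,dY^\dagger)-\tfrac\Lambda2\,dt.
\end{aligned}
$$

Let $\bar V$ be the vacuum expectation of $V$ with respect to $C$. The generators of the contractions $K$ and $\bar V$ differ from that of $W$ by $-\frac12(1-\Lambda)\sigma^\dagger\sigma\,dt$ and $-\frac12\Lambda\sigma\sigma^\dagger dt$, respectively. Duhamel's formula therefore gives

$$
\|K-W\|\le(1-\Lambda)\tau/2,\qquad\|\bar V-W\|\le\Lambda\tau/2.
$$

For a vector $\chi$ with $\|\chi\|\le1$ and $C$ in vacuum, we have $\|(V-W)\chi\|^2=2\,\mathrm{Re}\langle W\chi|(W-\bar V)\chi\rangle\le\Lambda\tau$. Since $\sqrt\Lambda+(1-\Lambda)/2\le1$ and $\tau\le1$,

$$
\|(V-K)\chi\|\le\sqrt\tau. \tag{17}
$$

This estimate is independent of the state and the intensity of the beam.

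*Cost of an emission.* In the basis $(|e\rangle,|g\rangle)$, the generator of $V$ preserves the matrix form

$$
V(t)=\begin{pmatrix}\xi&\zeta\\-\zeta^\dagger&\xi^\dagger\end{pmatrix}.
$$

The entries are functions of the increments of $Y$ in $[t,0]$, so they commute with each other and with their adjoints. Put $x=\xi^\dagger\xi=1-\zeta^\dagger\zeta$ and $X(t)=\langle x(t)^2\rangle^{1/2}$. This expectation is the same in $\Psi_t$ and in the input state, because $x(t)$ involves only fields that have not interacted before $t$.

Write $\Psi_t=|e\rangle\Psi_e+|g\rangle\Psi_g$. The ground state components of $V\Psi_t$ and $V\sigma\Psi_t$ are $\Phi=\xi^\dagger\Psi_g-\zeta^\dagger\Psi_e$ and $\xi^\dagger\Psi_e$. By Eqs. (16) and (17),

$$
\|\Phi\|\le\sqrt\epsilon+\sqrt\tau,\qquad\|\xi^\dagger\Psi_e\|\le j+\sqrt\tau.
$$

We also have $x\Psi_g=\xi\Phi+\xi\zeta^\dagger\Psi_e$. The triangle inequality and the identity $x^2+x(1-x)=x$ then give

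$$
X\le\|\Phi\|+\big(\|x\Psi_e\|^2+\|\xi\zeta^\dagger\Psi_e\|^2\big)^{1/2}=\|\Phi\|+\|\xi^\dagger\Psi_e\|\le j+\sqrt\epsilon+2\sqrt\tau.
$$

Put $J=\int_{-\delta}^0X^2dt$. Taking $L^2$ norms over the window and using Eq. (16), we obtain

$$
\sqrt J\le(1+\sqrt\delta)\sqrt{\frac{\epsilon}{1-\Lambda}}+\sqrt2\,\delta. \tag{18}
$$

*Cost of a fast rotation.* A small error requires a small $J$. Since $x=1$ at $\tau=0$, the quantity $X$ must then fall quickly with $\tau$. We show that this takes many photons.

Increasing $\tau$ multiplies $V$ from the right by one more time step, so $d\xi=-\sqrt\Lambda\,\zeta\,dY^\dagger-\frac\Lambda2\xi\,d\tau$. With $h=x(1-x)$, the Itô rules give

$$
dx=-\sqrt\Lambda\,(\xi\zeta^\dagger dY+\xi^\dagger\zeta\,dY^\dagger)+\Lambda(1-2x)\,d\tau,\qquad(dx)^2=2\Lambda h\,d\tau.
$$

The new increment commutes with $\xi$ and $\zeta$, and its $C$ part is in vacuum. For a smooth real function $F$ it follows that

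$$
\frac{d\langle F(x)\rangle}{d\tau}=-2\sqrt\Lambda\,\mathrm{Re}\big\langle F'(x)\,\xi\zeta^\dagger a(t)\big\rangle+\Lambda\big\langle(hF')'\big\rangle. \tag{19}
$$

We choose

$$
F(0)=0,\qquad F'(x)=\frac{x}{2\sqrt{h+\nu}},\qquad\nu=\delta/2.
$$

On $[0,1]$ this function has four properties:

1. $hF'^2\le x^2/4$.
2. $F(1)=\frac12\operatorname{arccot}(2\sqrt\nu)\ge\pi/4-\sqrt\nu$.
3. $F(x)\le\pi x/4$, because $F$ lies below its version with $\nu=0$, which is convex with end values $0$ and $\pi/4$.
4. $(hF')'=\dfrac{h}{2\sqrt{h+\nu}}+\dfrac{x(1-2x)(h+2\nu)}{4(h+\nu)^{3/2}}\ge-\dfrac1{2\sqrt\nu}$.

By the Cauchy–Schwarz inequality and property 1, the first term in Eq. (19) is at least $-2\sqrt{\Lambda\phi\,\langle hF'^2\rangle}\ge-\sqrt{\Lambda\phi}\,X$. Its integral over any part of the window is therefore at least $-\sqrt{nJ}$. Integrating Eq. (19) from $\tau=0$ and using properties 2–4, we find for every $t$ in the window

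$$
\frac\pi4X(t)\ge\langle F(x(t))\rangle\ge\frac\pi4-\sqrt{2\delta}-\sqrt{nJ}.
$$

At some time in the window, $X(t)\le\sqrt{J/\delta}$. Inserting this and combining with Eq. (18) gives

$$
(1+\sqrt\delta)\sqrt{\frac{\epsilon}{1-\Lambda}}\;\ge\;\frac{\pi/4-\sqrt{2\delta}}{\sqrt n+\pi/(4\sqrt\delta)}-\sqrt2\,\delta. \tag{20}
$$

This holds for every input state and every $0<\delta\le1$.

Finally, put $y=n^{-1/6}$. The lower bound in Eq. (5) is trivial for $y\ge1/7$. Otherwise we choose $\delta=n^{-2/3}$. With $4\sqrt2/\pi<1.81$ and $\pi/4<0.79$, Eq. (20) becomes

$$
\frac4\pi\sqrt{\frac{n\epsilon}{1-\Lambda}}\ge\frac1{1+y^2}\Big[\frac{1-1.81y^2}{1+0.79y}-1.81y\Big]\ge1-2.6y-2.81y^2\ge1-3.5y.
$$

Squaring completes the proof of Eq. (5).

### E. Electrical pulse

The envelope (3) needs no arbitrary function generator. The signal $w(t)$ is the voltage of a capacitor relaxing towards a negative level with time constant $RC=2/\Gamma$. Let it be converted into a current $I_w=I_rw$, where $I_r$ is a reference current.

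The remaining operations follow from Gilbert's translinear principle [22]. In a loop of four matched base-emitter junctions, two in each direction, the exponential transistor law enforces $I_1I_2=I_3I_4$. One such loop produces $I_q=I_w^2/I_r$. A second, with a gain current $I_g$, produces

$$
I_{\rm out}=I_g\,\frac{\kappa I_r+I_w}{I_r+I_q}=I_g\,u(t).
$$

A comparator diverts the output when $w$ crosses zero. By Eq. (8), starting at $w=100$ adds at most $10^{-4}$ to the error bound. For ideal matched transistors, the thermal voltage and the saturation current cancel in both loops, whereas the pulse timing in Ref. [8] depends critically on the thermal voltage.

The signal can be transferred to an optical sideband as in Ref. [8]. For large $n$ the Lorentzian has a half width of about $\pi/(4n\Gamma)$, or $21\,\mathrm{ns}/n$ on the rubidium D2 line. The bandwidths of the circuit and the filters must therefore grow with $n$, as they must for an optimized exponential. This circuit is a proposal, and has been neither built nor simulated.

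## III. Summary

We determined the asymptotic photon cost of exciting a two-level atom in free space. As the error $\epsilon$ tends to zero at fixed $\Lambda<1$, classical light requires $N\simeq\pi^2/(16\Lambda\epsilon)$, and the best quantum light requires $N\simeq(1-\Lambda)\pi^2/(16\Lambda\epsilon)$. The same half-Lorentzian envelope reaches both limits. Squeezing or entanglement between temporal modes therefore gives no leading-order advantage over a number state in this one mode.

Compared with the best rising exponential, the asymptotic saving in photons is 3.7% for laser light, which is the most that any classical field can achieve. For number states, the saving factor grows without bound as $\Lambda\to1$.

The classical photon cost is fixed to within $4/\Lambda$ photons for every target error. The bound for general states has a slowly decaying correction, so the exact quantum optimum for a few photons remains open. All results refer to the model (1), and the upper bounds assume an ideal cutoff of the pulse.

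## References

1. J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).
2. M. Sondermann *et al.*, Appl. Phys. B **89**, 489 (2007).
3. M. K. Tey *et al.*, New J. Phys. **11**, 043011 (2009).
4. A. Gavalda, G. Tremblier, M. Poitrinal, I. Ferrier-Barbut, and A. Browaeys, arXiv:2612.34955 (2026).
5. M. Stobińska, G. Alber, and G. Leuchs, Europhys. Lett. **86**, 14007 (2009).
6. Y. Wang, J. Minář, L. Sheridan, and V. Scarani, Phys. Rev. A **83**, 063842 (2011).
7. H. S. Rag and J. Gea-Banacloche, Phys. Rev. A **96**, 033817 (2017).
8. H. L. Dao, S. A. Aljunid, G. Maslennikov, and C. Kurtsiefer, Rev. Sci. Instrum. **83**, 083104 (2012).
9. S. A. Aljunid *et al.*, Phys. Rev. Lett. **111**, 103001 (2013).
10. V. Leong *et al.*, Nat. Commun. **7**, 13716 (2016).
11. B. Q. Baragiola, R. L. Cook, A. M. Brańczyk, and J. Combes, Phys. Rev. A **86**, 013811 (2012).
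12. V. Z. Vasilev, B. Militello, A. Napoli, and N. V. Vitanov, arXiv:2611.03220 (2026).
13. J. Gea-Banacloche, Phys. Rev. A **65**, 022308 (2002); K. Igeta, N. Imoto, and M. Koashi, Phys. Rev. A **87**, 022321 (2013).
14. E. Shahmoon, S. Levit, and R. Ozeri, arXiv:0901.2824 (2009).
15. A. Z. Goldberg, A. M. Steinberg, and K. Heshami, Quantum **7**, 963 (2023).
16. J. Gea-Banacloche and M. Ozawa, arXiv:quant-ph/0507251 (2005).
17. R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984).
18. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
19. B. R. Mollow, Phys. Rev. A **12**, 1919 (1975); C. W. Gardiner and P. Zoller, *Quantum Noise*, 3rd ed. (Springer, 2004).
20. B. Bonnard, O. Cots, N. Shcherbakova, and D. Sugny, J. Math. Phys. **51**, 092705 (2010).
21. E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965); H. P. Yuen and J. H. Shapiro, IEEE Trans. Inf. Theory **26**, 78 (1980).
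22. B. Gilbert, Electron. Lett. **11**, 14 (1975).
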